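\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\rbx}{\hfill{\rule{1ex}{1ex}}\medskip}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\R}{\mathbb{R}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\tH}{\widetilde{\mathbb{H}}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\La}{\mathbf{\Lambda}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}

\begin{center}
{\Large\textbf{On pseudodifferential operators on polyhedra\\[1mm] in Bessel potential spaces}}
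\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We describe the Bessel potential spaces $\bH^s_p$ in which a system of classical pseudodifferential equations on $n$-dimensional Lipschitz polyhedra is Fredholm. Neither the transmission property, nor strong ellipticity, nor a factorization of the symbol is assumed. The points $(s,1/p)$ in question, if there are any, form a convex polygon $s-k/p\in I_k$, $k=1,\dots,n-1$, from which a discrete family of lines $s-n/p=\mathrm{const}$ is removed. Across these lines the index jumps by the number of singular functions at the vertices. The proof rests on two results about Wiener--Hopf operators in cones. The first says that their singular exponents are discrete and independent of $s$ and $p$. The second says that an operator in a wedge is invertible in $\bL_p$ as soon as its edge symbol is pointwise invertible. As applications we obtain a nonlocal version of the Kozlov--Maz'ya theorem on vertex singularities, and describe the Fredholm range of mixed transmission problems with sign-changing coefficients.
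\end{abstract}

\section*{Introduction}

Many problems for bodies with edges and vertices lead to an equation
\begin{equation}\label{e1}
r_\Omega Au=f,\qquad u\in\tH^s_p(\Omega),\quad f\in\bH^{s-r}_p(\Omega),
\end{equation}
where $\Omega$ is an $n$-dimensional polyhedron, $r_\Omega$ is the restriction to $\Omega$, and $A$ is a matrix pseudodifferential operator of order $r$. Diffraction by a polygonal screen, a polygonal crack in an anisotropic solid, and the Dirichlet problem for an elliptic system or for the fractional Laplacian are all of this form. For coercive $A$ the Lax--Milgram Lemma settles the case $s=r/2$, $p=2$. It does not tell how smooth the solution is. It also does not apply when coercivity fails, as in the interface problems of nano-photonics \cite{BCC12}. For both purposes one needs to know the set of all $(s,1/p)$ for which \eqref{e1} is Fredholm.

On the half-line this question is treated by lifting the equation to a Lebesgue space with Bessel potential operators \cite{Du79}. Didenko and Duduchava \cite{DD16} extended the method to the Mellin convolutions generated by an angular point, with boundary value problems in the non-classical $\mathbb{W}^1_p$-setting as the goal. For a smooth boundary in any dimension the answer is given by the Vishik--Eskin theory \cite{Es81} and its $\bL_p$-version \cite{Sh94}, see also \cite{Gr15}. It is a condition on the single number $s-1/p$.

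If the boundary has edges and vertices, there is a detailed theory for \emph{differential} operators. It goes back to Kondrat'ev \cite{Ko67} and Maz'ya and Plamenevskii \cite{MP77}; see \cite{Da88} for the spaces $\bH^s_2$ on corner domains and \cite{MR10} for $\bL_p$-estimates on three-dimensional polyhedra. Less is known for nonlocal operators. Komech \cite{Ko71} treated conical points in special weighted spaces. Duduchava and Speck \cite{DS93} and Schneider \cite{Sc91} constructed Bessel potential operators for Lipschitz domains, which give the Fredholm property for sectorial symbols when $p=2$. Plamenevskii and Senichkin \cite{PS01} described the relevant $C^*$-algebras by operator-valued symbols, and hierarchies of such symbols also govern the corner calculus of Schulze \cite{Sc09}. Vasil'ev \cite{Va00} solves equations in cones under the assumption that the symbol has a wave factorization. For the fractional Laplacian one can pass to a local extension problem \cite{FMMS}. To our knowledge, the Fredholm set of \eqref{e1} for a general symbol has not been described even when $\Omega$ is a polygon.

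Three difficulties have to be overcome.
\begin{itemize}
\item The Mellin symbol at a vertex is not a polynomial pencil, and there is no ready theory of ellipticity with a parameter that would make its spectrum discrete.
\item Along an edge the equation is an operator-valued Fourier multiplier. For $p\ne2$ the usual multiplier theorems require $R$-boundedness of the inverse symbol, which is not known explicitly.
\item The local conditions involve infinite-dimensional operators depending on both $s$ and $p$, and one has to find out how they depend on these parameters.
\end{itemize}

Our main result, Theorem \ref{t5.1}, states that if \eqref{e1} is Fredholm for at least one pair $(s,p)$, then it is Fredholm exactly when
\begin{equation}\label{e2}
s-\frac kp\in I_k,\quad k=1,\dots,n-1,\qquad\text{and}\qquad s-\frac np\notin D .
\end{equation}
Here $I_k$ are open intervals and $D\subset\R$ has no finite accumulation points. The interval $I_k$ comes from the faces of codimension $k$. The set $D$ consists of real parts of singular exponents at the vertices. Theorem \ref{t5.2} gives the jump of the index and the singular part of the solution. Both theorems hold for systems of mixed order whose unknowns and equations live on different polyhedra. This generality allows us to include transmission and mixed problems.

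We give two applications. For a positive definite Hermitian symbol of any real order $r$ and $n\ge2$, finite energy solutions of \eqref{e1} with smooth data have H\"older--Zygmund smoothness greater than $(r+1-n)/2$. For differential systems the corresponding bound on the exponents is due to Kozlov and Maz'ya \cite{KM88}. The second application concerns $\operatorname{div}(\varepsilon\nabla u)=f$ with mixed boundary conditions and an arbitrary piecewise smooth complex tensor $\varepsilon$ on a polyhedral partition. The set of $p$ for which this problem is Fredholm in $\mathbb{W}^1_p$ is an open interval with finitely many points removed. For polyhedral interfaces in the energy space see \cite{BCC12,LP23}.

The paper is organized as follows. Section \ref{s1} introduces the operators. In Section \ref{s2} they are localized and lifted to Wiener--Hopf operators in Lebesgue spaces on cones, following the ideas of \cite{Si65,DS93,Sc91,DD16}. Section \ref{s3} is devoted to the Mellin symbol. We obtain the discreteness of its spectrum from Floquet theory \cite{Ku93} for a discrete group of dilations. Section \ref{s4} deals with wedges. There $R$-boundedness is replaced by a Liouville theorem and an averaging over the affine group of the edge. The main theorems are proved in Section \ref{s5}, and the applications in Section \ref{s6}.

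\section{Pseudodifferential operators on polyhedra}\label{s1}

Throughout, $1<p<\infty$, $p'=p/(p-1)$, and $(s,1/p)$ is a point of the strip $\Pi:=\R\times(0,1)$. We put $\hat u(\xi)=\int e^{i\xi\cdot x}u(x)\,dx$ and write $b(D)$ for the Fourier multiplier with symbol $b$. As usual, $\tH^s_p(\Omega)$ consists of the elements of $\bH^s_p$ supported in $\overline\Omega$, and $\bH^s_p(\Omega)=r_\Omega\bH^s_p$.

An open set $K\subset\R^n$ is an \emph{admissible cone} if it is a finite Boolean combination of half-spaces bounded by hyperplanes through $0$, and the convex cone
\[
\Gamma(K):=\{v:K+v\subset K\}
\]
has interior points. Thus $K$ is $\emptyset$, $\R^n$, or the epigraph of a piecewise linear, positively homogeneous function. The \emph{tangent cone} $K^x$ consists of all $v$ such that $x+tv\in K$ for small $t>0$. It is admissible, $\Gamma(K)\subset\Gamma(K^x)$, and it is invariant under translations along $\R x$. It coincides with $K$ in a conic neighbourhood of $x$. Only finitely many different tangent cones occur.

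\begin{definition}
A finite family of open subsets of a closed smooth $n$-dimensional manifold $M$ is \emph{polyhedral} if every point $x_0\in M$ is the centre of a chart in which all these sets coincide near $0$ with admissible cones. The point $x_0$ is a \emph{vertex} if no line of translations preserves all these cones.
\end{definition}

There are finitely many vertices. Any finite family of Lipschitz polyhedra in $\R^n$, placed in a large torus, is polyhedral. So is a single curvilinear polygon with smooth sides meeting transversally.

Let $\Omega_1,\dots,\Omega_N,\Omega'_1,\dots,\Omega'_{N'}$ be a polyhedral family, in which repetitions are allowed, and let $m_j,m'_i\in\R$. Let $A_{ij}$ be classical pseudodifferential operators on $M$ of order $m_j+m'_i$ with principal symbols $a_{ij}(x,\xi)$. We study the operator
\begin{equation}\label{e3}
\bA=\big(r_{\Omega'_i}A_{ij}\big):\ \bX^s_p:=\bigoplus_j\tH^{s+m_j}_p(\Omega_j)\longrightarrow
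\bY^s_p:=\bigoplus_i\bH^{s-m'_i}_p(\Omega'_i).
\end{equation}
The set of points $(s,1/p)$ at which it is Fredholm is denoted by $\Phi(\bA)$. Equation \eqref{e1} is the case $\Omega_j=\Omega'_i=\Omega$, $m_j=0$, $m'_i=r$.

The following known facts will be used.
\begin{itemize}
\item[(F1)] If $\Omega$ is a Lipschitz set, for instance an admissible cone, then $C_0^\infty(\Omega)$ is dense in $\tH^s_p(\Omega)$ and $\tH^s_p(\Omega)^*=\bH^{-s}_{p'}(\Omega)$. Both families of spaces are complex interpolation scales. The map $r_\Omega:\tH^s_p(\Omega)\to\bH^s_p(\Omega)$ is an isomorphism for $-1<s-1/p<0$ \cite{Ry99,Tr02}.
\item[(F2)] For an operator acting between two complex interpolation scales, the set of parameters at which it is Fredholm is open, and the index is locally constant \cite{Sn74,KM98}.
\item[(F3)] Let $\bL_p(w)$ have the norm $\|wu\|_p$. If $w^p$ belongs to the Muckenhoupt class $A_p$, then multipliers satisfying the Mikhlin condition of all orders are bounded in $\bL_p(w)$ \cite{KW79}. On $\R^k$ this applies to $\bL_{p,\gamma}:=\bL_p(|x|^\gamma)$, $-k/p<\gamma<k/p'$, and to sums of two such spaces. Convolution with $|x|^{\sigma-k}$, $\sigma>0$, maps $\bL_{p,\gamma}$ to $\bL_{p,\gamma-\sigma}$ if $\gamma$ and $\gamma-\sigma$ both lie in this range \cite{SW58}.
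\item[(F4)] An operator $A$ is Fredholm if and only if both $A$ and $A^*$ satisfy an estimate of the form $\|u\|\le C\|Au\|+\|Tu\|$ with a compact operator $T$.
\end{itemize}

\begin{lemma}\label{l1.1}
Let $X_1\subset X_0$ and $Y_1\subset Y_0$ be continuous embeddings of Banach spaces, with $Y_1$ dense in $Y_0$. Let $A_0:X_0\to Y_0$ and its restriction $A_1:X_1\to Y_1$ be Fredholm. Then $\ker A_1\subset\ker A_0$, $\dim\operatorname{coker}A_1\ge\dim\operatorname{coker}A_0$, and
\[
\dim\big(A_0^{-1}(Y_1)/X_1\big)=\Ind A_0-\Ind A_1 .
\]
\end{lemma}
\pf By density, $A_0X_0+Y_1=Y_0$. Hence $A_0:A_0^{-1}(Y_1)\to Y_1$ has the same kernel and cokernel as $A_0$. Restricting this map to $X_1$ lowers the index by the codimension of $X_1$. \rbx

\section{Convolution operators in cones: lifting and localization}\label{s2}

Call $\ell\in C^\infty(\R^n\setminus\{0\})$ \emph{adapted} to an admissible cone $K$ if it is homogeneous of degree $1$, $\ell\neq0$, $\re\ell\ge0$, and the operators $(\epsilon+\ell)^t(D)$, $\epsilon>0$, $t\in\R$, map $C_0^\infty(K)$ to functions supported in $\overline K$. Principal branches of powers are used. By Mikhlin's theorem and duality we then have the isomorphisms
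\begin{equation}\label{e4}
(1+\ell)^t(D):\tH^s_p(K)\to\tH^{s-t}_p(K),\qquad
(1+\bar\ell)^t(D):\bH^s_p(K)\to\bH^{s-t}_p(K).
\end{equation}
The next lemma is a homogeneous variant of the constructions in \cite{DS93,Sc91}.

\begin{lemma}\label{l2.1}
Let $\chi\ge0$ be a smooth non-zero function on the unit sphere $S^{n-1}$, supported in the interior of $\Gamma(K)$. Then
\begin{equation}\label{e5}
\ell(\xi):=\Big(\int_{S^{n-1}}(-i\xi\cdot\theta)^{1/2}\chi(\theta)\,d\theta\Big)^2
\end{equation}
is adapted to $K$. Moreover, $\re\ell(\xi)>0$ if $\xi\cdot\theta$ takes both signs on $\{\chi>0\}$.
\end{lemma}
\pf A rotation moves the dependence on $\xi/|\xi|$ to $\chi$, so $\ell$ is smooth. The integral equals $\alpha e^{-i\pi/4}+\beta e^{i\pi/4}$, where $\alpha,\beta\ge0$ are the contributions of the two signs of $\xi\cdot\theta$ and $\alpha+\beta>0$. Hence $\ell\ne0$ and $\re\ell=2\alpha\beta$.

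The support property needs a proof only if $K\ne\emptyset,\R^n$. Then the closed convex cone $\Gamma_0$ generated by $\operatorname{supp}\chi$ contains no line. Formula \eqref{e5} extends $\ell$ holomorphically to the tube over the interior of the dual cone, where $\re\ell(\zeta)\ge0$ and $|\ell(\zeta)|\le C|\zeta|$. By the Paley--Wiener--Schwartz theorem, the kernel of $(\epsilon+\ell)^t(D)$ is supported in $\Gamma_0\subset\Gamma(K)$. \rbx

\begin{definition}
Let $K=(K_j)$ and $K'=(K'_i)$ be finite families of admissible cones in $\R^n$. Let $\ell,\ell'$ be diagonal matrices of symbols adapted to them, and let $b$ be a smooth matrix symbol, homogeneous of degree $0$. The corresponding \emph{model} $W$ is the family of Wiener--Hopf operators
\begin{equation}\label{e6}
W_s:=P'b_s(D)P:\ \bL_p(K)\to\bL_p(K'),\qquad b_s:=\overline{\ell'}{}^{\,s}\,b\,\ell^{-s}.
\end{equation}
Here $\bL_p(K)=\bigoplus_j\bL_p(K_j)$, and $P,P'$ multiply by the characteristic functions of the cones. By $\cI(W)$ we denote the set of $(s,1/p)$ for which \eqref{e6} is invertible.
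\end{definition}

The adjoints $W_s^*$ form a model with parameter $-s$. Replacing all cones by their tangent cones at $x$, and keeping $b_s$, we get the \emph{localization} $W^x$. The \emph{edge} of $W$ is the largest subspace whose translations preserve all the cones. Its codimension is called the \emph{codimension} of $W$. If $x$ is not on the edge, then $W^x$ has smaller codimension than $W$.

Suppose that $K=\R^d\times G$ and $K'=\R^d\times G'$, where $k=n-d\ge1$. Then $G$ and $G'$ are admissible. We write $x=(y,z)$, $\xi=(\eta,\zeta)$ and define the \emph{edge symbol}
\[
W_s(\eta):=P'b_s(\eta,D_z)P:\ \bL_p(G)\to\bL_p(G'),\qquad \eta\in\R^d .
\]

\begin{lemma}\label{l2.2}
\begin{enumerate}
\item[(i)] $W^x$ is a model, and $\cI(W)\subset\cI(W^x)$.
\item[(ii)] $W(0)$ is a model in $\R^k$. For $\eta\ne0$ the operators $\ell^t(\eta,D_z)$ and $\ell'^{\,t}(\eta,D_z)$, $t\in\R$, preserve supports in $\overline G$ and $\overline{G'}$, respectively. If $W_s$ is invertible in $\bL_p$, then so is $W_s(\eta)$ for every $\eta\in\R^d$.
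\end{enumerate}
\end{lemma}
\pf (i) If $v\in C^\infty_0(K^x)$, then $v(\cdot-\rho x)$ is supported in $K$ for large $\rho$. Apply $(\epsilon+\ell)^t(D)$ or $W_s$ to this function, translate back, and let $\rho\to\infty$. We see that $\ell$ is adapted to $K^x$, and that $W_s^x$ inherits a lower bound from $W_s$. The same holds for $\ell'$ and the adjoints.

(ii) Apply a multiplier $m(D)$ to $e^{-i\eta\cdot y}\varphi(\delta y)v(z)$, with $\varphi$ and $v$ test functions. After removing the exponential and rescaling $y$, we obtain $m(\eta+\delta D_y,D_z)(\varphi\otimes v)$. As $\delta\to0$, this tends to $\varphi\otimes m(\eta,D_z)v$ in $\bL_2$. Taking $m=(\epsilon+\ell)^t$, and letting $\epsilon\to0$ when $\eta\ne0$, we get the support properties. For $m=b_s$ the multiplier norms in all $\bL_q$ are independent of $\delta$, so the convergence holds in $\bL_p$. Thus lower bounds pass from $W_s$, $W_s^*$ to $W_s(\eta)$, $W_s(\eta)^*$. \rbx

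\begin{lemma}\label{l2.3}
Let $w^p\in A_p$, and let $w^{\pm1}$ be bounded near $x$. If $\varphi\in C_0^\infty$ is supported close to $x$, then $[b_s(D),\varphi]$ maps $\bL_p(w)$ boundedly into $\bH^1_p$ and compactly into $\bL_p$. For $u\in\bL_p(K,w)$,
\begin{equation}\label{e7}
W^x_s(\varphi u)=\varphi W_su+P'^x[b_s(D),\varphi]u,
\end{equation}
where $P'^x$ corresponds to the tangent cones of $K'$.
\end{lemma}
\pf The identity holds because the cones agree with their tangent cones near $x$. Take $\psi\in C_0^\infty$ equal to $1$ near $\operatorname{supp}\varphi$ and supported where $w^{\pm1}$ is bounded. Then
\[
[b_s(D),\varphi]=[b_s(D),\varphi]\psi-\varphi\, b_s(D)(1-\psi).
\]
The first term has the stated properties by the standard calculus. The kernel of the second is compactly supported in the first variable. Together with its derivatives in that variable it is $O((1+|x'|)^{-n})$ in the second variable $x'$. Finally, $(1+|x'|)^{-n}/w\in\bL_{p'}$ because $w^p\in A_p$. \rbx

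We return to the operator \eqref{e3}. At each point $x_0\in M$ choose a chart as in Definition 1 and symbols adapted to the resulting cones $K,K'$. The \emph{model of $\bA$ at $x_0$}, denoted by $W[x_0]$, is given by
\[
(b_s)_{ij}(\xi)=\overline{\ell'_i(\xi)}^{\,s-m'_i}\,a_{ij}(x_0,\xi)\,\ell_j(\xi)^{-s-m_j}.
\]
The following is a form of Simonenko's local principle \cite{Si65}. We include the proof because its notation is needed later.

\begin{proposition}\label{p2.4}
For any choice of charts and adapted symbols,
\[
\Phi(\bA)=\bigcap_{x_0\in M}\cI(W[x_0]).
\]
\end{proposition}
\pf Let $W=W[x_0]$, and let $\bX^s_p(K)$, $\bY^s_p(K')$ be the spaces \eqref{e3} on the cones. By \eqref{e4}, the operators
\[
\La_+:=\operatorname{diag}(1+\ell_j)^{s+m_j}(D),\qquad
\La_-:=\operatorname{diag}(1+\overline{\ell'_i})^{s-m'_i}(D)
\]
map these spaces isomorphically onto $\bL_p(K)$ and $\bL_p(K')$. Put
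\[
\bB:=\La_-^{-1}W_s\La_+ .
\]
This is a Fourier convolution restricted to $K'$. Its symbol is the sum of a classical symbol with principal part $a(x_0,\xi)$ and a compactly supported Mikhlin multiplier. The symbols of $\La_+^{\pm1}$ have the same structure. So the commutators of these operators with functions from $C_0^\infty$ are compact, and their order is lower by one.

Let $\varphi\in C_0^\infty$ be supported in $|x|<\delta$, with $0\le\varphi\le1$ and $\varphi=1$ near $0$. Put $\bA':=\bB+\varphi(\bA-\bB)\varphi$. Taylor's formula for the principal symbol gives
\begin{equation}\label{e8}
\bA'-\bB=\sum_{l=1}^nC_l\,x_l\varphi^2+R .
\end{equation}
Here the $C_l$ have the same orders as $\bA$ and do not depend on $\varphi$, while $R$ is compact and of order lower by one. Modulo compact operators, $x_l\varphi^2$ acts in $\bH^t_p$ as $\langle D\rangle^{-t}x_l\varphi^2\langle D\rangle^t$, and the norm of this operator is at most $\delta$. Hence $\bA'-\bB$ is the sum of a compact operator and an operator of norm $O(\delta)$.

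If $W_s$ is invertible, then $\bA'$ is Fredholm for small $\delta$. For $\psi\in C_0^\infty$ supported where $\varphi=1$ we obtain $\|\psi u\|\le C\|\bA u\|+\|Tu\|$ with $T$ compact. If this holds at every $x_0$, a partition of unity gives the estimate of (F4).

Conversely, let $\bA$ satisfy that estimate. For $v\in\bL_p(K)$ put $v_\epsilon=\epsilon^{-n/p}v(\cdot/\epsilon)$ and $u_\epsilon=\La_+^{-1}v_\epsilon$. As $\epsilon\to0$, these functions tend to zero weakly. By the compactness of the commutators, $(1-\varphi)u_\epsilon$ and $x_l\varphi^2u_\epsilon$ tend to zero in norm. Applying the estimate to $\varphi u_\epsilon$ and using \eqref{e8}, we get
\[
\|v\|_p\le C\limsup_{\epsilon\to0}\|\bB u_\epsilon\|\le C_1\|W_sv\|_p .
\]
By (F1), the adjoint $\bA^*$ is again of the form \eqref{e3}, and its models are the adjoint models. Both implications therefore apply to it as well. \rbx

\section{Mellin symbols and singular exponents}\label{s3}

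In this section $W$ is a model in $\R^k$, $k\ge1$. Let $-k<\re\nu<0$. A function $|x|^\nu v(x/|x|)$ with $v\in\bL_p(K\cap S^{k-1})$ lies in a sum of two of the spaces $\bL_{p,\gamma}$ from (F3). Since $W_s$ commutes with dilations, the formula
\[
W_s\big(|x|^\nu v\big)=|x|^\nu\,\cW_s(\nu)v
\]
defines the \emph{Mellin symbol} $\cW_s(\nu):\bL_p(K\cap S^{k-1})\to\bL_p(K'\cap S^{k-1})$. We call $\nu$ an \emph{eigenvalue} if $\cW_s(\nu)$ has a non-trivial kernel. A \emph{power-logarithmic solution of degree $\nu$} is a solution of $W_su=0$ of the form
\[
u=|x|^\nu\sum_{l=0}^L(\log|x|)^l\,v_l(x/|x|),\qquad v_l\in\bL_p(K\cap S^{k-1}).
\]

\begin{theorem}\label{t3.1}
Fix $s$ and $p$, and let $W_s^x$ be invertible in $\bL_p$ for all $x\ne0$.
\begin{enumerate}
\item[(i)] The operators $\cW_s(\nu)$, $-k<\re\nu<0$, are Fredholm with index zero. Each closed substrip contains only finitely many eigenvalues.
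\item[(ii)] $W_s$ is invertible in $\bL_p$ if and only if there is no eigenvalue on the line $\re\nu=-k/p$.
\item[(iii)] Let $-k/p<\gamma_2<\gamma_1<k/p'$. The kernel of $W_s$ in $\bL_{p,\gamma_1}+\bL_{p,\gamma_2}$ is finite-dimensional. It is spanned by power-logarithmic solutions whose degrees are eigenvalues with $-\gamma_1<\re\nu+k/p<-\gamma_2$.
\end{enumerate}
\end{theorem}
\pf We drop the index $s$. Identify a function $u$ with the sequence $u_m(x)=u(e^mx)$, $m\in\mathbb{Z}$, of functions on the shell $1\le|x|<e$. Then $(Wu)_m=\sum_lB_{m-l}u_l$. The kernel of $b(D)$ is $O(|x|^{-k})$ off the origin, so $\|B_m\|\le C\min(1,e^{-km})$. Hence
\[
\widehat W(\nu):=\sum_me^{-\nu m}B_m
\]
is holomorphic and $2\pi i$-periodic in the strip $-k<\re\nu<0$. This operator is the action of $W$ on the locally $\bL_p$ functions with $u(ex)=e^\nu u(x)$. Its adjoint is the analogous operator for $W^*$, $p'$ and $-k-\bar\nu$.

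Cover the closed shell by finitely many neighbourhoods as in Lemma \ref{l2.3}. Identity \eqref{e7} and the invertibility of the $W^x$ give the estimate of (F4) for $\widehat W(\nu)$, and likewise for its adjoint. So $\widehat W(\nu)$ is Fredholm.

(i) The circle $\R^+/e^{\mathbb Z}$ acts on the quasi-periodic functions by $u\mapsto t^{-\nu}u(t\,\cdot)$, and this action commutes with $\widehat W(\nu)$. Its eigenspaces are complemented by averaging, and they consist of the homogeneous functions of degrees $\nu+2\pi im$. Thus each $\cW(\nu+2\pi im)$ is a direct summand of $\widehat W(\nu)$ and is Fredholm. The kernel of $\widehat W(\nu)$ is finite-dimensional and invariant under the circle, so
\begin{equation}\label{e9}
\ker\widehat W(\nu)\cong\bigoplus_{m\in\mathbb Z}\ker\cW(\nu+2\pi im).
\end{equation}
The same holds for the adjoints. Consequently $\cW(\nu+2\pi im)$ is invertible for all but finitely many $m$.

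The function $\cW$ is holomorphic, being a compression of $\widehat W$. By the analytic Fredholm theorem it has index zero and countably many eigenvalues. Then \eqref{e9} shows that $\widehat W(\nu)$ is invertible for some $\nu$. Hence $\widehat W(\nu)^{-1}$ is meromorphic, with principal parts of finite rank. Modulo $2\pi i$ it has finitely many poles in each closed substrip. By \eqref{e9}, each pole accounts for finitely many eigenvalues.

(ii) The space $\bL_p$ corresponds to the sequences for which $(e^{km/p}\|u_m\|)$ is $p$-summable. If there is no eigenvalue on the line $\re\nu=-k/p$, then $\widehat W(\nu)^{-1}$ is holomorphic near this line. Its Fourier coefficients on the line decay exponentially and define $W^{-1}$. If $\nu$ is an eigenvalue on the line, cut the corresponding solution down to $|m|\le L$. Its norm grows like $L^{1/p}$, whereas the norm of its image stays bounded. So $W$ is not invertible.

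(iii) Let $Wu=0$, and split $u=u^-+u^+$ into the parts with $m<0$ and $m\ge0$. The series $\widehat{u^\pm}(\nu)=\sum_me^{-\nu m}u^\pm_m$ converge for $\re\nu+k/p>-\gamma_2$ and $\re\nu+k/p<-\gamma_1$, respectively. The function $f=Wu^+=-Wu^-$ belongs to all the spaces $\bL_{p,\gamma}$ of (F3), so its series $\hat f$ converges in the whole strip. On two suitable vertical lines we have $\widehat{u^\pm}=\pm\widehat W^{-1}\hat f$. Inverting the two transforms and adding, we find that $u_m$ is the sum of the residues of $e^{\nu m}\widehat W(\nu)^{-1}\hat f(\nu)$ in one period between these lines. Thus $u$ lies in a fixed finite-dimensional space.

The kernel is invariant under dilations. It therefore splits into root subspaces of their generator, and these consist of power-logarithmic solutions. Each root subspace contains a non-zero homogeneous solution. Its membership in $\bL_{p,\gamma_1}+\bL_{p,\gamma_2}$ gives the bounds on the degree. \rbx

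Next we compare different $s$. For $0<\sigma<1$ the operator $\ell^{-\sigma}(D)$ has a kernel of size $O(|x|^{\sigma-k})$ and preserves supports in $\overline K$. By duality, $P'\overline{\ell'}{}^{-\sigma}(D)(I-P')=0$. Together with (F3) this yields
\begin{equation}\label{e10}
W_s\,\ell^{-\sigma}(D)=P'\,\overline{\ell'}{}^{-\sigma}(D)\,W_{s+\sigma}
\end{equation}
on $\bL_{p,\gamma}(K)$, whenever $\gamma$ and $\gamma-\sigma$ lie in the range of (F3). Hence
\begin{equation}\label{e11}
\ell^{-\sigma}(D):\ \ker\cW_{s+\sigma}(\nu-\sigma)\longrightarrow\ker\cW_s(\nu),\qquad \sigma-k<\re\nu<0 .
\end{equation}
This map is injective. Indeed, an element of its kernel has Fourier transform supported at $0$, and no non-zero polynomial is homogeneous of a degree with negative real part.

\begin{theorem}\label{t3.2}
Let $\cE\subset\Pi$ be open and convex, and let $\cE\subset\cI(W^x)$ for all $x\ne0$. Then for each $\lambda\in\mathbb C$ the dimension of $\ker\cW_s(\lambda-s)$ in $\bL_p$ is the same at all points of
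\[
\cE_\lambda:=\{(s,1/p)\in\cE:\ s-k<\re\lambda<s\}.
\]
Call $\lambda$ a \emph{singular exponent} if $\cE_\lambda\ne\emptyset$ and this dimension is positive. For $(s,1/p)\in\cE$, the operator $W_s$ is invertible in $\bL_p$ if and only if $s-k/p$ is not the real part of a singular exponent.
\end{theorem}
\pf The set $\cE_\lambda$ is open and convex, so it suffices to vary $p$ and $s$ separately by small steps. If $p$ increases, the kernel of the Mellin symbol cannot grow and the kernel of its adjoint cannot shrink. If $s$ increases, the same is true by \eqref{e11}, applied to $W$ and to the adjoint model. By Theorem \ref{t3.1}(i) the two kernels always have equal dimension. So this dimension is constant. The last assertion is now Theorem \ref{t3.1}(ii). \rbx

\section{Convolution operators in wedges}\label{s4}

Let $W$ be a model in $\R^n$ with edge $E=\R^d\times\{0\}$, where $d\ge1$ and $k=n-d\ge1$. Let $\cE\subset\Pi$ be an open convex set contained in $\cI(W^x)$ for all $x\notin E$. By Lemma \ref{l2.2}(ii), Theorem \ref{t3.2} applies to the transversal model $W(0)$ and the set $\cE$. The lines $s-k/p=\re\lambda$, where $\lambda$ runs through its singular exponents, form a locally finite family in $\cE$. They cut $\cE$ into convex open \emph{cells}.

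\begin{proposition}\label{p4.1}
Let $\eta\ne0$.
\begin{enumerate}
\item[(i)] For $(s,1/p)\in\cE$, the operator $W_s(\eta)$ is Fredholm in $\bL_p$ if and only if $W_s(0)$ is invertible in $\bL_p$.
\item[(ii)] The set of points of $\cE$ at which $W_s(\eta)$ is invertible is either empty or a single cell.
\end{enumerate}
\end{proposition}
\pf (i) Let $W_s(\eta)$ be Fredholm. The functions $v_\epsilon=\epsilon^{-k/p}v(\cdot/\epsilon)$ tend to zero weakly as $\epsilon\to0$, and
\[
\|W_s(\eta)v_\epsilon\|_p=\|W_s(\epsilon\eta)v\|_p\to\|W_s(0)v\|_p .
\]
By (F4), $W_s(0)$ is bounded below. The same holds for its adjoint.

Conversely, let $W_s(0)$ be invertible. For $\varphi\in C_0^\infty(\R^k)$ the operator $W_s(0)\varphi-\varphi W_s(\eta)$ is compact, because $b_s(\eta,\zeta)-b_s(0,\zeta)$ has order $-1$ at infinity. Now let $\theta\in S^{k-1}$. Let $\varphi$ be smooth, homogeneous of degree $0$ for large $|z|$, and supported in a small conic neighbourhood of $\theta$. The commutator $[b_s(\eta,D),\varphi]$ is compact, since its symbol is $O(\langle z\rangle^{-1}\langle\zeta\rangle^{-1})$ with corresponding bounds on the derivatives. Hence $W_s^{(0,\theta)}(\eta)\varphi-\varphi W_s(\eta)$ is compact. The operator $W_s^{(0,\theta)}(\eta)$ is invertible by Lemma \ref{l2.2}(ii). In both cases
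\[
\|\varphi v\|_p\le C\|W_s(\eta)v\|_p+\|Tv\|_p
\]
with $T$ compact. Finitely many such functions $\varphi$ form a partition of unity. The adjoint is treated in the same way, and (F4) applies.

(ii) For fixed $\eta\neq0$ the symbols $\ell^t(\eta,\cdot)$ and $\ell'^{\,t}(\eta,\cdot)$ are elliptic of order $t$. By Lemma \ref{l2.2}(ii) they give isomorphisms as in \eqref{e4}. So $W_s(\eta)$ in $\bL_p$ is equivalent to the single operator
\[
r_{G'}\,b(\eta,D):\ \tH^s_p(G)\to\bH^s_p(G'),
\]
considered on the whole scale. By (i) and (F2) its index is constant on each cell. For two nearby points of a cell there is a third point of the cell whose spaces embed densely into those of both: take the smaller $p$ and a slightly larger $s$. By Lemma \ref{l1.1}, the dimensions of the kernel and the cokernel are constant on each cell.

If a separating line is crossed by increasing $s$, the kernel cannot grow and the cokernel cannot shrink. Thus if the operator is invertible on two cells, it is invertible on all cells between them, and hence on two adjacent cells. Fix $p$ and take values of $s$ on both sides of their common line. The spaces are nested, so the two inverses agree. Interpolation gives invertibility on the line itself, which contradicts (i). \rbx

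\begin{theorem}\label{t4.2}
Let $(s,1/p)\in\cE$. Then $W_s$ is invertible in $\bL_p$ if and only if $W_s(\eta)$ is invertible in $\bL_p$ for every $\eta\ne0$.
\end{theorem}
\pf Necessity is contained in Lemma \ref{l2.2}. For sufficiency we drop the index $s$. The hypotheses also hold for $W^*$ in $\bL_{p'}$, so it is enough to show that $W$ is bounded below. For a small $\gamma>0$ put
\[
w(y,z):=|z|^\gamma(1+|y|+|z|)^{-d/p-2\gamma}.
\]
The weights $w_1=(1+|y|+|z|)^{-d-2\gamma p}$ and $w_2=|z|^{-\gamma p'}$ belong to $A_1(\R^n)$. Hence $w^p=w_1w_2^{1-p}\in A_p$, and $W$ is bounded in $\bL_p(w)$. Note that
\begin{equation}\label{e12}
\int_{\R^d}w^p\,dy=c\,|z|^{\gamma p}(1+|z|)^{-2\gamma p}.
\end{equation}

\emph{Step 1: $W$ is injective on $\bL_p(K,w)$.} The operators $|z|^{-\gamma}W(\eta)^*|z|^\gamma$ depend holomorphically on complex $\gamma$ near $0$, and they are uniformly bounded in $\bL_{p'}$ for $|\eta|=1$. So for small $\gamma$ the operators $W(\eta)^*$ are invertible in $\bL_{p',-\gamma}$ for $|\eta|=1$. By dilation this holds for all $\eta\ne0$.

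Let $h\in C_0^\infty(G\setminus\{0\})$, and let $f_\eta\in\bL_{p',-\gamma}(G')$ solve $W(\eta)^*f_\eta=h$. Then
\[
P\,b^*(\eta,D_z+\zeta)\,P'\big(e^{i\zeta\cdot z}f_\eta\big)=e^{i\zeta\cdot z}h,\qquad\zeta\in\R^k .
\]
The operator on the left is invertible in $\bL_{p',-\gamma}$ and depends smoothly on $(\eta,\zeta)$, $\eta\ne0$, in the operator norm. Hence $e^{i\zeta\cdot z}f_\eta$ is smooth in $(\eta,\zeta)$. Differentiating in $\zeta$, we see that $\eta\mapsto z^\alpha f_\eta$ is smooth with values in $\bL_{p',-\gamma}$ for every multi-index $\alpha$. Therefore, for $\rho\in C_0^\infty(\R^d\setminus\{0\})$,
\[
f(y,z):=\int e^{-i\eta\cdot y}\rho(\eta)f_\eta(z)\,d\eta\in\bL_{p'}(K',1/w),\qquad
W^*f=h(z)\int e^{-i\eta\cdot y}\rho(\eta)\,d\eta .
\]

Now let $u\in\bL_p(K,w)$ and $Wu=0$. Since $\langle u,W^*f\rangle=0$ for all $\rho$, the function $y\mapsto\langle u(y,\cdot),h\rangle$ has Fourier transform supported at $0$. So it is a polynomial. It belongs to $\bL_p((1+|y|)^{-d/p-2\gamma})$, and hence is constant if $2\gamma<1$. Thus $u(y,z)=v(z)$, and $v\in\bL_{p,\gamma}+\bL_{p,-\gamma}$ by \eqref{e12}.

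On such functions $W$ acts as $W(0)$. For $v\in C_0^\infty$ this follows by approximating $v(z)$ in $\bL_p(w)$ by $\varphi(\delta y)v(z)$ with $\varphi(0)=1$, and in general it follows by continuity. So $W(0)v=0$. By Proposition \ref{p4.1}(i), $W(0)$ is invertible in $\bL_p$. By Theorem \ref{t3.1}(i),(ii), its Mellin symbol has no eigenvalues with $|\re\nu+k/p|\le\gamma$ if $\gamma$ is small. Theorem \ref{t3.1}(iii) now gives $v=0$.

\emph{Step 2: a local estimate.} Let $Q=\{|y|\le1,\ 1\le|z|\le2\}$. Lemma \ref{l2.3} and the invertibility of $W^x$ for $x\in Q$ give
\[
\|u\|_{\bL_p(Q)}\le C\|wWu\|_p+\|Tu\|,\qquad u\in\bL_p(K,w),
\]
where $T$ is compact on $\bL_p(K,w)$. For every $\epsilon>0$ there is a constant $C_\epsilon$ such that $\|Tu\|\le\epsilon\|wu\|_p+C_\epsilon\|wWu\|_p$. Otherwise there would be a normalized sequence with $Wu_m\to0$ and $\|Tu_m\|\ge\epsilon$, and a weak limit point of it would contradict Step 1. Renaming $\epsilon$, we have
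\begin{equation}\label{e13}
\int_Q|u|^p\le\epsilon\int w^p|u|^p+C_\epsilon\int w^p|Wu|^p .
\end{equation}

\emph{Step 3: averaging.} For $u\in\bL_p(K)$ put $u_{a,t}(y,z)=u(a+ty,tz)$, where $a\in\R^d$ and $t>0$. These functions lie in $\bL_p(K,w)$, and $Wu_{a,t}=(Wu)_{a,t}$. For any $\omega=\omega(y,|z|)\ge0$, Fubini's theorem gives
\[
\int_0^\infty\!\!\int_{\R^d}\Big(\int\omega\,|u_{a,t}|^p\Big)\,da\,t^{k-1}dt=c(\omega)\|u\|_p^p,\qquad
c(\omega):=\int_0^\infty\!\!\int_{\R^d}\omega(y,\varrho)\,dy\,\frac{d\varrho}\varrho .
\]
The constant $c(1_Q)$ is positive, and $c(w^p)$ is finite by \eqref{e12}. Apply \eqref{e13} to $u_{a,t}$ and integrate. We obtain
\[
c(1_Q)\|u\|_p^p\le\epsilon\,c(w^p)\|u\|_p^p+C_\epsilon\,c(w^p)\|Wu\|_p^p .
\]
Choosing $\epsilon$ small completes the proof. \rbx

By a \emph{$k$-polygon} we mean the empty set or a set of the form
\[
\{(s,1/p)\in\Pi:\ s-j/p\in I_j,\ j=1,\dots,k\},
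\]
where the $I_j$ are open intervals, possibly unbounded.

\begin{corollary}\label{c4.3}
If $W$ is a model in $\R^n$ of codimension $k<n$, then $\cI(W)$ is a $k$-polygon.
\end{corollary}
\pf If $k=0$, every cone is $\emptyset$ or $\R^n$, and $W_s$ is a Fourier multiplier. It is invertible exactly when the corresponding submatrix of $b(\xi)$ is invertible for all $\xi\ne0$. This condition does not depend on $s$ and $p$.

Let $k\ge1$. By induction, the finite intersection $\cE=\bigcap_{x\notin E}\cI(W^x)$ is a $(k-1)$-polygon. It contains $\cI(W)$ by Lemma \ref{l2.2}(i). By Theorem \ref{t4.2} and Proposition \ref{p4.1}(ii), $\cI(W)$ is empty or is one cell of $\cE$. \rbx

\section{Fredholm properties of pseudodifferential operators on polyhedra in the Bessel potential spaces}\label{s5}

For a vertex $x_0$ put $\cE(x_0):=\bigcap_{x\ne0}\cI(W[x_0]^x)$. By Corollary \ref{c4.3} this is an $(n-1)$-polygon. The \emph{singular exponents at $x_0$} are those given by Theorem \ref{t3.2} for the model $W[x_0]$ and the set $\cE(x_0)$.

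\begin{theorem}\label{t5.1}
Let $\bA$ be the operator \eqref{e3}, and assume that $\Phi(\bA)\ne\emptyset$. Then there are open intervals $I_1,\dots,I_{n-1}$ and a set $D\subset\R$ without finite accumulation points such that $\bA:\bX^s_p\to\bY^s_p$ is Fredholm if and only if
\[
s-\frac kp\in I_k,\quad k=1,\dots,n-1,\qquad\text{and}\qquad s-\frac np\notin D .
\]
If $\cP$ is the polygon defined by the first $n-1$ conditions, then $D$ consists of those values of $s-n/p$ on $\cP$ which are real parts of singular exponents at the vertices.

The index and the kernel of $\bA$ are constant on each component of $\Phi(\bA)$. A solution of $\bA u=f$ with smooth $f$ that lies in $\bX^s_p$ for one point of a component does so for all points of that component.
\end{theorem}
\pf We use Proposition \ref{p2.4}. If $x_0$ is not a vertex, then $\cI(W[x_0])$ is an $(n-1)$-polygon by Corollary \ref{c4.3}. If $x_0$ is a vertex, then by Lemma \ref{l2.2}(i) and Theorem \ref{t3.2} the set $\cI(W[x_0])$ is $\cE(x_0)$ with the lines $s-n/p=\re\lambda$ removed. Let $J_k$ be the intersection of the $k$-th intervals of all these polygons, and let $I_k$ be the interior of $J_k$. By (F2), $\Phi(\bA)$ is open in the direction of $s$. Hence the condition $s-k/p\in J_k$ can be replaced by $s-k/p\in I_k$. This proves the criterion.

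Next we show that $D$ does not accumulate. Let $s_-<s<s_+$ be a non-empty section of $\cP$ by a line $1/p=t_0$. By Theorems \ref{t3.1}(i) and \ref{t3.2}, the real parts of the singular exponents have no accumulation point in $(s_--n,s_+)$. If $s_+$ is finite, then $s_+=\sup I_k+kt_0$ for some $k$, and so $s-n/p<s_+-t_0$ on $\cP$. If $s_-$ is finite, then $s_-=\inf I_k+kt_0$ for some $k$, and so $s-n/p>s_--n+1-t_0$ on $\cP$. Thus the closure of $D$ in $\R$ lies in $(s_--n,s_+)$, and the claim follows.

The components of $\Phi(\bA)$ are open and convex. Any two points of one component are joined by finitely many horizontal and vertical segments within it. Along each segment the spaces are nested, and the index is constant by (F2). Lemma \ref{l1.1} gives the remaining assertions. \rbx

We now describe what happens when lines $s-n/p\in D$ are crossed. The operator $\La_+$ at a vertex $x_0$ is the one from the proof of Proposition \ref{p2.4}. By $\psi_{x_0}$ we denote a smooth cut-off with small support, equal to $1$ near $x_0$.

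\begin{theorem}\label{t5.2}
Let $(s,1/p),(s,1/q)\in\Phi(\bA)$ and $0<1/p-1/q<1/n$. For a vertex $x_0$, let $Z_{x_0}$ be the span of the power-logarithmic solutions of $W[x_0]_s\,v=0$ whose degrees satisfy $-n/p<\re\nu<-n/q$. Then
\[
\Ind(\bA:\bX^s_p\to\bY^s_p)-\Ind(\bA:\bX^s_q\to\bY^s_q)=\sum_{x_0}\dim Z_{x_0}.
\]
If $u\in\bX^s_p$ and $\bA u\in\bY^s_q$, then there are unique $v_{x_0}\in Z_{x_0}$ such that
\begin{equation}\label{e14}
u-\sum_{x_0}\psi_{x_0}\La_+^{-1}v_{x_0}\in\bX^s_q .
\end{equation}
\end{theorem}
\pf Let $x_0\in M$ be arbitrary, let $W=W[x_0]_s$, and let $Z$ be the kernel of $W$ in $\bL_p+\bL_q$. This space embeds into $\bL_p+\bL_{p,-\gamma}$ for $n/p-n/q<\gamma<n/p$. By Theorem \ref{t3.1}(iii), $Z$ is finite-dimensional. Being dilation invariant, it is spanned by power-logarithmic solutions, and each degree that occurs is the degree of a homogeneous element of $Z$. Such an element lies in $\bL_p+\bL_q$ only if $\re\nu=-n/t$ with $p<t<q$. Then $W$ is not invertible in $\bL_t$, by Theorem \ref{t3.2}. Since $(s,1/t)\in\cP$, it follows that $Z=0$ if $x_0$ is not a vertex. The same argument shows that the localizations $W^x$, $x\ne0$, are injective on $\bL_p+\bL_q$.

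Let $x_0$ be a vertex and $v\in Z_{x_0}$. For $\varphi$ supported near a point $x\ne0$, Lemma \ref{l2.3} and the embedding $\bH^1_p\subset\bL_q$ give $W^x(\varphi v)\in\bL_q$. The operator $W^x$ is invertible in $\bL_q$ and injective on $\bL_p+\bL_q$, so $\varphi v\in\bL_q$. Thus the angular coefficients of $v$ lie in $\bL_q$. Considering the degrees, we obtain
\begin{equation}\label{e15}
Z=Z_{x_0},\qquad (1-\psi)v\in\bL_q,\qquad x_l\psi v\in\bL_q
\end{equation}
for any $\psi\in C_0^\infty$ equal to $1$ near $0$.

Again let $x_0$ be arbitrary, and take $\bB$, $\bA'$, $\varphi$ as in the proof of Proposition \ref{p2.4}. Put $X_0=\bX^s_p(K)+\bX^s_q(K)$ and $X_1=\bX^s_q(K)$, and define $Y_0$, $Y_1$ similarly. The operator $\bB:X_0\to Y_0$ is surjective with kernel $\La_+^{-1}Z$, and $\bB:X_1\to Y_1$ is invertible. For small $\delta$ the operator $\bA'$ has the same two indices. By Lemma \ref{l1.1},
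\[
\mathcal N:=\{u\in X_0:\bA'u\in Y_1\}/X_1
\]
has dimension $\dim Z$.

Operators whose order is lower by one improve the exponent $p$ to $q$. Hence \eqref{e8} and \eqref{e15} show that $\bA'\La_+^{-1}v\in Y_1$ and $(1-\psi)\La_+^{-1}v\in X_1$ for $v\in Z$. Since $Z\cap\bL_q=0$, the map $v\mapsto\La_+^{-1}v$ embeds $Z$ into $\mathcal N$. By the count of dimensions it is onto.

Let $\psi=\psi_{x_0}$ be such that $\varphi=1$ near its support. For $u$ given near $x_0$ we have
\begin{equation}\label{e16}
\bA'(\psi u)=\varphi\bA(\psi u)+[\bB,\varphi]\psi u .
\end{equation}
If $u\in\bX^s_p$ and $\bA u\in\bY^s_q$, the right-hand side is in $Y_1$. Therefore $\psi u-\La_+^{-1}v\in X_1$ for a unique $v\in Z$. Using this at all points $x_0$, we get \eqref{e14}. Conversely, \eqref{e16} with $u=\La_+^{-1}v$ and the pseudolocality of $\bA$ show that $\bA(\psi\La_+^{-1}v)\in\bY^s_q$ for every $v\in Z$. Thus $\bA^{-1}(\bY^s_q)/\bX^s_q\cong\bigoplus Z_{x_0}$, and Lemma \ref{l1.1} gives the index formula. \rbx

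\begin{remark}
Every line removed from $\cP$ produces a strict drop of the index as $s-n/p$ increases. In particular, the index vanishes on at most one component of $\Phi(\bA)$. As in the differential case, the singular exponents are eigenvalues of a problem on the sphere, and we claim no closed formula for them. By Theorem \ref{t3.2} they can be computed in whichever admissible space is most convenient.
\end{remark}

\section{Strongly elliptic equations and transmission problems}\label{s6}

Let $\Omega\subset M$ be a single polyhedral set. Let $A$ be a square matrix of classical operators of order $r\in\R$ with principal symbol $a$, and consider
\begin{equation}\label{e17}
r_\Omega A:\ \tH^s_p(\Omega)\to\bH^{s-r}_p(\Omega),\qquad \sigma:=s-\frac r2,\quad\tau:=\frac1p-\frac12 .
\end{equation}
For $p=2$, part (i) of the next theorem is the sectoriality argument of \cite{DS93,Sc91}.

\begin{theorem}\label{t6.1}
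Suppose that $(a(x,\xi)v,v)\neq0$ and $|\arg(a(x,\xi)v,v)|\le\vartheta<\pi/2$ for all $x\in\overline\Omega$, $\xi\ne0$, $v\ne0$.
\begin{enumerate}
\item[(i)] The operator \eqref{e17} is Fredholm with index zero if
\[
|\sigma-\tau|<\frac12-\frac\vartheta\pi\qquad\text{and}\qquad|\sigma-n\tau|<\frac12-\frac\vartheta\pi .
\]
\item[(ii)] If $n\ge2$ and $\vartheta=0$, that is, $a$ is Hermitian and positive definite, the same holds for $|\sigma-\tau|<1/2$, $|\sigma-n\tau|\le1/2$. There is $\epsilon>0$ such that every $u\in\tH^{r/2}_2(\Omega)$ with $r_\Omega Au\in C^\infty(\overline\Omega)$ belongs to the H\"older--Zygmund space of order $(r+1-n)/2+\epsilon$.
\end{enumerate}
\end{theorem}
\pf (i) At each point use the same symbol \eqref{e5} for all components and on both sides. Then
\[
b_s=|\ell|^{-r}e^{-2i\sigma\arg\ell}\,a(x_0,\cdot),\qquad|\arg\ell|\le\pi/2 .
\]
If $\pi|\sigma|+\vartheta<\pi/2$, the real part of $b_s$ is positive definite, and $W_s$ is invertible in $\bL_2$. So this segment of the line $p=2$ lies in $\Phi$. By Theorem \ref{t5.1}, $\Phi$ contains all points with $|\sigma-k\tau|<1/2-\vartheta/\pi$ for $k=1,\dots,n$. The conditions for $k=1$ and $k=n$ imply the others. The index is zero at $\sigma=\tau=0$ by G\aa rding's inequality.

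(ii) The points in question belong to $\cP$, since $|\sigma-k\tau|<1/2$ for $k<n$. By duality it suffices to treat the line $\sigma-n\tau=-1/2$. So we must exclude a singular exponent $\lambda$ with $\re\lambda=s_0-n/2$, where $s_0=(r-1)/2$.

Suppose there is one, at a vertex with cone $K$. Theorem \ref{t3.2}, at $p=2$ and $s$ slightly larger than $s_0$, and the injection \eqref{e11} give a function $v\ne0$ with the following properties. It is homogeneous of a degree with real part $-n/2$, square integrable on the sphere, and supported in $\overline K$. The function $v':=b_{s_0}(D)v$ vanishes in $K$.

On homogeneous functions of such a degree the Fourier transform is a constant multiple of an isometry of $\bL_2(S^{n-1})$. Indeed, it multiplies spherical harmonics by quotients of complex conjugate values of the Gamma function, up to factors of constant modulus \cite[Ch.~IV]{SW71}. Hence
\[
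0=\re\int_{S^{n-1}}(v',v)=c\int_{S^{n-1}}|\ell|^{-r-1}\,\re\ell\;(a\hat v,\hat v).
\]
Thus $\hat v$ and $\widehat{v'}=b_{s_0}\hat v$ vanish wherever $\re\ell>0$.

Choose linearly independent unit vectors $e,e'$ at which $\chi>0$. Take linear coordinates $(x_1,x_2,x'')$ such that $e$ is the second basis vector and $e'$ lies in the plane $x''=0$. Then $K=\{x_2>g(x_1,x'')\}$ with a homogeneous Lipschitz function $g$. After a shear we may assume that $g(x_1,0)=c_0|x_1|$. If $c_0\ge0$, then $v$ is supported in $x_2\ge-C|x''|$. If $c_0\le0$, then $v'$ is supported in $x_2\le C|x''|$. Let $u$ be $v$ in the first case and $v'$ in the second.

By Lemma \ref{l2.1}, $\hat u=0$ on the set $\{(\xi\cdot e)(\xi\cdot e')<0\}$. Here $\xi\cdot e=\xi_2$ and $\xi\cdot e'=\alpha\xi_1+\beta\xi_2$ with $\alpha\ne0$. So every $\xi_1\ne0$ has a neighbourhood $J$ such that $\hat u=0$ on $J\times J'\times\R^{n-2}$ for some interval $J'$. For $\rho\in C_0^\infty(J)$ and $\varphi\in C_0^\infty(\R^{n-2})$ put
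\[
h(x_2):=\int u(x)\,\hat\rho(x_1)\,\varphi(x'')\,dx_1\,dx'' .
\]
This tempered distribution is supported in a half-line, and its Fourier transform vanishes on $J'$. By the boundary uniqueness theorem for holomorphic functions, $h=0$. It follows that the function $\hat u$ vanishes for $\xi_1\neq0$. Hence $v=0$, a contradiction.

The component of $\Phi$ containing $\sigma=\tau=0$ is open and meets the line $\sigma-n\tau=1/2$. So it contains a point with $s-n/p>(r+1-n)/2$. Theorem \ref{t5.1} and the Sobolev embedding finish the proof. \rbx

\begin{remark}
The equation of a plane polygonal crack in a homogeneous anisotropic elastic space has $n=2$, $r=1$ and a positive definite Hermitian symbol. So under a smooth load the crack opening is H\"older continuous up to the vertices. For the Laplacian in a polygon the bound $(r+1-n)/2$ equals $1/2$. It cannot be increased, as the exponent $\pi/\omega$ at angles $\omega$ close to $2\pi$ shows.
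\end{remark}

We turn to transmission problems. Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz polyhedron divided into Lipschitz polyhedra $\Omega_1,\dots,\Omega_m$. Let $\varepsilon$ be a complex tensor, scalar problems and systems both being allowed, which is smooth on each $\overline{\Omega_j}$. No positivity is assumed.

The boundary conditions are described by a Lipschitz polyhedron $\Omega_0$, possibly empty or disconnected. We require that it be disjoint from $\Omega$ and that the interior $\Omega^\sharp$ of $\overline\Omega\cup\overline{\Omega_0}$ be a Lipschitz polyhedron. The Neumann part of the boundary is $\partial\Omega\cap\Omega^\sharp$, and the rest is the Dirichlet part. This covers the Dirichlet and Neumann problems and all mixed problems in polygons. For $-1<s-1/p<0$ put
\[
\mathbb V^s_p:=r_\Omega\tH^{1+s}_p(\Omega^\sharp)\cong\tH^{1+s}_p(\Omega^\sharp)/\tH^{1+s}_p(\Omega_0),
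\]
and define
\[
\mathbf L:\mathbb V^s_p\to(\mathbb V^{-s}_{p'})^*,\qquad
\langle\mathbf Lu,v\rangle=\int_\Omega\varepsilon\nabla u\cdot\overline{\nabla v}.
\]
For $s=0$ this is the $\mathbb W^1_p$-setting. A Helmholtz term is a compact perturbation.

\begin{corollary}\label{c6.2}
The set of $(s,1/p)$ for which $\mathbf L$ is Fredholm is empty or has the form \eqref{e2}. In particular, the set of $p$ for which the problem is Fredholm in $\mathbb W^1_p$ is an open interval, possibly empty, with finitely many points removed. If $\varepsilon$ is Hermitian and $\mathbf L$ is Fredholm for some $(s,p)$, then the problem is Fredholm in $\mathbb W^1_p$ for all $p\ne2$ close to $2$.
\end{corollary}
\pf We work on a torus containing $\overline{\Omega^\sharp}$, and assume $-1<s-1/p<0$ throughout. Using a partition of unity and the convexity of the cones $\Gamma(K)$, choose a smooth function $\chi(x,\theta)$ which at each $x$ satisfies the hypothesis of Lemma \ref{l2.1} for the tangent cone of $\Omega_0$. Define $\ell(x,\xi)$ by \eqref{e5}, and let $Q$ be a classical operator with scalar principal symbol $|\ell(x,\xi)|^2$. With these adapted symbols the models of
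\[
Q_0:=r_{\Omega_0}Q:\ \tH^{1+s}_p(\Omega_0)\to\bH^{s-1}_p(\Omega_0)
\]
have the symbols $\bar\ell^{\,s}\ell^{-s}$. They coincide with the models of the isomorphism $r_{\Omega_0}:\tH^s_p(\Omega_0)\to\bH^s_p(\Omega_0)$. By Proposition \ref{p2.4}, $Q_0$ is Fredholm.

Consider the unknowns $u\in X:=\tH^{1+s}_p(\Omega^\sharp)$, $u_0\in X_0:=\tH^{1+s}_p(\Omega_0)$ and $J_j\in\tH^s_p(\Omega_j)$, $j=1,\dots,m$. Let $\bA$ send them to
\begin{gather*}
r_{\Omega_j}(J_j-\varepsilon\nabla u)\in\bH^s_p(\Omega_j),\qquad r_{\Omega_0}Qu\in\bH^{s-1}_p(\Omega_0),\\
r_{\Omega^\sharp}\Big(Qu_0-\operatorname{div}\sum_jJ_j\Big)\in Y:=\bH^{s-1}_p(\Omega^\sharp).
\end{gather*}
This operator is of the form \eqref{e3}. By (F1) the $J_j$ can be eliminated, which leaves
\[
(u,u_0)\mapsto\big(r_{\Omega_0}Qu,\ \mathbf L^\sharp u+r_{\Omega^\sharp}Qu_0\big),\qquad
\mathbf L^\sharp u:=-r_{\Omega^\sharp}\operatorname{div}(1_\Omega\,\varepsilon\nabla u).
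\]
The operator $\mathbf L^\sharp$ vanishes on $X_0$, and its values lie in $Y_0:=\{f\in Y:r_{\Omega_0}f=0\}=(\mathbb V^{-s}_{p'})^*$. The induced map $X/X_0\to Y_0$ is $\mathbf L$. Identify $\bH^{s-1}_p(\Omega_0)$ with $Y/Y_0$. The reduced operator maps the chain of subspaces
\[
X_0\times0\ \subset\ X\times0\ \subset\ X\times X_0
\]
into the chain
\[
(Y/Y_0)\times0\ \subset\ (Y/Y_0)\times Y_0\ \subset\ (Y/Y_0)\times Y .
\]
On the successive quotients it induces $Q_0$, $\mathbf L$ and $Q_0$. Hence $\bA$ is Fredholm if and only if $\mathbf L$ is. Now apply Theorem \ref{t5.1} and intersect $I_1$ with $(-1,0)$.

If $\varepsilon$ is Hermitian, the Fredholm set of $\mathbf L$ is symmetric under $(s,1/p)\mapsto(-s,1/p')$. If it is not empty, the convex polygon containing it contains $(0,1/2)$. The last assertion follows because $D$ does not accumulate. \rbx

Thus for Hermitian coefficients a loss of the Fredholm property in the energy space is of one of two kinds. If it is caused by vertices alone, every sufficiently small change of $p$ restores the property. If it is caused by a face or an edge of positive dimension, no choice of $s$ and $p$ in the above range restores it.

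\end{document}
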